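# One firefighter cannot contain a fire on the hexagonal grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Messinger's conjecture that one firefighter per turn cannot contain a fire on the infinite hexagonal grid. More precisely, at least (t+1)(t+2)/2 vertices burn by turn t, even if unused firefighters may be saved for later. This bound is attained for every t. It follows that two firefighters per turn cannot contain a fire on the triangular grid. It also follows that, in Bressan's continuous blocking problem, no construction speed λ ≤ √3 blocks the fire. The previous bound was 1.6262…. The proofs use no computation.

## 1. Introduction

In Hartnell's firefighter problem, a fire starts at a vertex o of a graph. In turn t = 1, 2, …, some non-burning vertices are permanently protected. The fire then spreads to all unprotected neighbours of burning vertices. Let P_t and B_t be the protected and burning sets after turn t, with B_0 = {o}. The fire is *contained* if ⋃B_t is finite.

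### Previous results

Messinger [10] conjectured that one firefighter per turn cannot contain a fire on the hexagonal grid. Gavenčiak, Kratochvíl and Prałat [9] showed that one firefighter can save 2/3 of the grid, and that two extra protected vertices in total suffice for containment. Dean et al. [4] showed that a single extra protected vertex suffices. A proof of the conjecture therefore cannot lose even an additive constant. Moreover, one firefighter can slow the fire by a constant factor [9], so counting burning vertices at distance t from o cannot work.

For the triangular grid, Fogarty [8] stated that two firefighters per turn do not suffice, but the proof is flawed [9]. Feldheim and Hod [6] found the sharp threshold for the square grid and remarked that their proofs adapt to give threshold 2 for the triangular grid. The later papers [4, 9] list the two-firefighter statement as a conjecture, and [7] describes both grids as important open cases.

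In Bressan's continuous problem [2], a fire spreads in the plane at unit speed while barriers are built at speed λ. It can be blocked if λ > 2, and Bressan conjectured that this is sharp. Blocking was shown to be impossible for λ ≤ 1 by Bressan [2], for λ ≤ 3/2 by Schmidt [11], and for λ ≤ 1.6262… by Bressan and Talamini [3]. Bianchini and Zizza [1] found the sharp threshold 2.614… for spiral barriers.

### New results

**Theorem 1.** On the hexagonal grid, if |P_t| ≤ t for all t, then

$$|B_t|\ge \frac{(t+1)(t+2)}2\qquad\text{for all } t .$$

A strategy with one firefighter per turn attains equality for all t. In particular, Messinger's conjecture holds, and the surviving rate of the grid in the sense of [9] is exactly 2/3.

**Theorem 2.** On the triangular grid, if |P_t| ≤ 2t for all t, then |B_t| ≥ (t+1)² for all t.

**Theorem 3.** In Bressan's problem, with arbitrary rectifiable barriers, the fire cannot be blocked if λ ≤ √3 = 1.732….

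Theorem 3 does not settle Bressan's conjecture. The range √3 < λ ≤ 2 remains open.

### Method

The plan loosely resembles that of Bianchini and Zizza [1]. They index the fire by the direction of its rays, so that old barrier enters a linear growth law as a retarded term. They then fix a final direction and show that a functional attached to it is monotone along every spiral strategy.

We index the fire by six directions and fix three that are supposed to be extinguished at the end. Our functional is the size of the fire in those directions minus the unspent budget. Up to a parity correction, it decreases only through a retarded term, which arises when the fire runs behind old barrier. We bound this term by the delay that the fire has already suffered.

Counting burning and protected vertices on moving fronts is an idea of Feldheim and Hod [6]. Our fronts, however, may be created behind the outermost extent of the fire. No theorem from [1] or [6] is used.

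## 2. Coordinates

The vertices of the hexagonal grid are the points (a,b,c) ∈ ℤ³ with a+b+c ∈ {0,1}. Two vertices are adjacent if they differ by a unit vector. We take o = 0. The *parity* of a vertex is a+b+c, and ≡ denotes equality of parities.

*Directions* are elements of ℤ₆. The *neighbours* of direction j are j±1. Put

$$(x_0,x_1,x_2,x_3,x_4,x_5)=(-b,\ a,\ -c,\ b,\ -a,\ c),$$

so that x_{j+3} = −x_j. Let m_j ∈ ℤ³ be the unit vector with x_j(m_j) = 1. The steps available at a vertex y are the m_j with j ≢ y. Thus the t-th step of a walk from o is some m_j with j ≡ t.

For a constant κ_j depending only on j,

$$x_{j-1}(y)+x_{j+1}(y)-x_j(y)=\kappa_j+[\,y\not\equiv j\,],\tag{1}$$

where the bracket is 1 if the condition holds and 0 otherwise.

The steps m_{j−1}, m_j, m_{j+1} are called *j-forward*. Each raises x_{j−1}+x_j+x_{j+1} by one. A j-forward walk alternates between m_j and a free choice of m_{j±1}. By (1), the set reached from v by one or more j-forward steps is the *cone*

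$$K_j(v)=\{z\ne v:\ x_i(z)\ge x_i(v)\text{ for }i=j-1,\ j,\ j+1\}.$$

A level set of x_{j−1} is a two-way infinite path along which x_j and x_{j+1} increase alternately. Its part strictly after a vertex v is the *(j,j+1)-ray* from v.

Statements about j+1 have mirror versions about j−1, which we use without comment.

## 3. Six fronts

Fix an entire play of the game with |P_t| ≤ t. We define sets F_j(t) ⊂ B_t and a *history* H(t), starting from F_j(0) = H(0) = {o}. Each turn t ≥ 1 has two stages.

**Move.** Let U_j(t) be the set of vertices one j-forward step from F_j(t−1). Put

$$G_j(t)=U_j(t)\setminus P_t,\qquad H(t)=H(t-1)\cup\bigcup_j U_j(t).$$

The vertices of G_j(t) are burning. A nonempty F_j(t−1) is said to *advance* at turn t if t ≡ j, and to *spread* otherwise.

Inductively, all vertices of G_j(t) have the same parity and the same value of x_j, and likewise for F_j(t). By (1), both x_{j−1} and x_{j+1} are injective on such a set. Its *end toward j+1* is the vertex maximizing x_{j+1}, or equivalently minimizing x_{j−1}.

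**Seed.** Define

$$Q_{j,j\pm1}(v)=\{z:\ x_j(z)\ge x_j(v),\ \ x_{j\mp1}(z)<x_{j\mp1}(v)\}.$$

Suppose d ≢ t and G_d(t) = ∅. A neighbour j of d *offers a seed* if G_j(t) is nonempty and its end v toward d satisfies

$$v+m_d\notin P_{t+1},\qquad Q_{j,d}(v)\cap H(t)=\varnothing .$$

If some neighbour offers a seed, choose one, call it the *parent*, and set F_d(t) = {v}. In all other cases set F_d(t) = G_d(t). Looking at P_{t+1} is legitimate because the play is fixed. It ensures that a seed survives the next turn.

A *front* starts either at time 0, when it is called *original*, or from a seed. It lasts until its set G_j first becomes empty. Write K_j(t) for the union of the cones K_j(v) over v ∈ F_j(t).

Fronts j and j+1 are *linked* if their ends toward each other are the same vertex v. In that case x_{j−1} ≥ x_{j−1}(v) on the first front and its cone, and x_{j−1} ≤ x_{j−1}(v) on the second front and its cone. The two cones therefore meet exactly in the (j,j+1)-ray from v.

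**Lemma 1 (separation).** For t ≥ 1:

- (a) K_j(t) ∩ H(t) = ∅.
- (b) The cones of two different fronts are disjoint unless the fronts are linked.
- (c) The cone of a front seeded at time t meets no other cone except its parent's.

*Proof.* We check (a) and (b) after each move and after each individual seeding.

*The first move.* The j-th cone lies in {x_j ≥ 1, x_{j±1} ≥ 0}, at distance at least 2 from o. This gives (a), and it gives (b) for directions that are not neighbours. Two nonempty neighbouring fronts are linked at m_i, where i is the odd one of their directions.

*A later move.* The new j-th cone is contained in K_j(t−1) ∖ U_j(t). By (b), a vertex of U_i(t) ∩ K_j(t−1) with i ≠ j is the first vertex of a common ray, so it lies in U_j(t). This gives (a). If two new cones meet, the fronts were linked and the first vertex of their common ray is unprotected. They are then linked at that vertex.

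*A seeding.* Suppose j seeds j+1 at v, so that v ≡ j. Put Q = Q_{j,j+1}(v), and let R be the (j,j+1)-ray from v. Since v ≡ j,

$$\{z:\ x_j(z)\ge x_j(v),\ x_{j-1}(z)=x_{j-1}(v)\}=\{v\}\cup R .$$

Hence the new cone lies in R ∪ Q. Both R ⊂ K_j(t) and Q avoid H(t), which gives (a).

The ray R meets no existing cone except K_j(t). Indeed, the only other candidate is a linked front j−1. Its common ray with j begins with the step m_{j−1}, so x_{j−1} > x_{j−1}(v) on that ray.

It remains to show that Q meets no existing cone K_k(t). This is clear for k = j.

For k = j−1, start at a vertex of Q ∩ K_k(t) and take steps m_{j−1}, m_j until x_{j−1} = x_{j−1}(v). This gives a vertex of K_k(t) in {v} ∪ R, which is impossible.

For k ∈ {j+2, j+3, j+4}, forward steps never increase x_j. A k-forward walk from front k to Q starts outside Q, so it enters Q by a step m_{j+2} from {v} ∪ R. That step is unavailable at v, and R avoids H(t) ∪ K_k(t). This proves (b) and (c). ∎

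For O ⊂ ℤ₆, write U_O and G_O for the unions over j ∈ O. We omit the subscript when O = ℤ₆. Lemma 1 has three consequences.

**(S1)** The sets {o}, U(1), U(2), … are pairwise disjoint.

**(S2)** For t ≥ 2 and i ≠ j, a vertex of U_i(t) lies in K_j(t−1) only if the fronts are linked at time t−1 and it is the first vertex of their common ray. It then lies in U_j(t).

**(S3)** For t ≥ 1, distinct vertices y ∈ F_j(t) and y′ ∈ F_{j+1}(t) satisfy x_{j+2}(y) < x_{j+2}(y′). In particular, x_{j+2} is injective on F_j(t) ∪ F_{j+1}(t).

To see (S3), suppose x_{j−1}(y) ≤ x_{j−1}(y′). The (j,j+1)-ray from y′ eventually enters K_j(y). The fronts are therefore linked, and both y and y′ must be the link vertex.

## 4. The functional

Define the *unspent budget*

$$S(t)=t-\sum_{s=1}^t|U(s)\cap P_s|.$$

By (S1), S(t) ≥ 0. For O ⊂ ℤ₆ put

$$\Phi_O(t)=|G_O(t)|-S(t).$$

Each of the following counts as one *credit* for O at turn t:

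- a front with direction in O that spreads at turn t;
- a front with direction in O that was seeded at time t−1 by a parent outside O;
- a vertex of P_t in U(t) ∖ U_O(t).

**Lemma 2.** If there are c credits at turn t ≥ 2, then Φ_O(t) ≥ Φ_O(t−1) + c − 1.

*Proof.* Let c₁, c₂, c₃ count the three kinds of credit.

A spreading front j has |U_j(t)| ≥ |F_j(t−1)| + 1: move every vertex by m_{j−1}, and also move the end toward j+1 by m_{j+1}. Different spreading fronts have disjoint sets U_j(t), by (S2).

Every vertex y ∈ G_O(t−1) outside the spreading fronts of O lies in G_i(t−1) for some advancing i ∈ O. Assign to it the vertex y+m_i. By (S2), these vertices are distinct and have not yet been counted. By Lemma 1(c), each credit of the second kind supplies one further vertex. Hence

$$|U_O(t)|\ge |G_O(t-1)|+c_1+c_2 .$$

Protected vertices of U_O(t) reduce |G_O(t)| and S(t) equally. The remaining change in S is 1 − c₃. ∎

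Let τ be the first time at which fewer than four of the sets G_j(τ) are nonempty, with τ = ∞ if there is none. At least five fronts survive turn 1, so τ ≥ 2. **We will prove that τ = ∞.**

Put Y(t) = |G(t)| − S(t), and let g(t) be the number of fronts that spread at turn t.

**Lemma 3.** For 1 ≤ t ≤ τ we have Y(t) ≥ t+1. If also t < τ and g(t+1) ≤ 1, then Y(t) ≥ t+2.

*Proof.* Directly, Y(1) = 2 and g(2) ≥ 2. Lemma 2 gives Y(t) ≥ Y(t−1) + g(t) − 1 for t ≥ 2.

If t < τ, at least four fronts survive turn t, so g(t+1) ≥ 1. If g(t+1) = 1, then t ≥ 2, and three of the survivors spread at turn t. Thus Y(t) ≥ Y(t−1) + 2. Both assertions follow by induction. ∎

## 5. Delays and old barriers

Every y ∈ U(t) is the end of a walk from o through G(1), …, G(t−1). Define its *delay in direction i* by

$$\delta_i(y)=\#\{1\le s\le t:\ s\equiv i\}-x_i(y).$$

This is the number of steps of the walk that are not i-forward. We record three facts.

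**(D1)** Delays are nonnegative and do not decrease along such walks. On U(t) we have δ_i + δ_{i+3} = t.

**(D2)** If y ∈ G(t) and δ_i(y) = 0, then y ∈ G_i(t). Indeed, the whole walk belongs to the original front i.

**(D3)** A front that has spread n times occupies a subset of n+1 possible positions. For a seeded front, the extreme position on the parent's side, if occupied, also belongs to the parent. This is because the only forward walk to it is their common ray. For an original front, the same holds on both sides, with the neighbouring original fronts in place of the parent. A front seeded at time σ spreads at turns σ+2, σ+4, ….

Let d be a neighbour of j. We say that front j is *blocked toward d at turn t ≥ 2* if:

- it advances at turn t, and F_d(t−1) = ∅;
- its end toward d moves to an unprotected vertex v′;
- Q_{j,d}(v′) meets H(t).

Blocked turns are the retarded term mentioned in the introduction.

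**Lemma 4.** For each front j and each neighbour d, there is an integer b = b(j,d) ≥ 0 with the following properties.

- (a) During its lifetime, the front is blocked toward d at most b times.
- (b) If the front is original, or its parent has direction d, then b = 0.
- (c) If b ≥ 1 and the front was seeded at v at time σ, then δ_j(v) ≥ b, and δ_d(y) ≥ b+1 for every vertex y of the front at every time. In particular, b ≤ σ−1.

*Proof.* Take d = j+1. While the front exists, let p(t) be the value of x_j on it and r(t) the minimum of x_{j+1} on it. Put

$$M(t)=\max\{x_j(z):\ z\in H(t),\ x_{j+1}(z)\ge r(t)\},\qquad \mu(t)=M(t)-p(t)\ge0 .$$

The function r is nondecreasing, and p(t) = p(t−1) + [t ≡ j].

We claim that, for t ≥ 2, every z ∈ H(t) ∖ U_j(t) with x_{j+1}(z) ≥ r(t−1) satisfies

$$x_j(z)\le M(t-1)+[\,t\equiv j\text{ and }F_{j+1}(t-1)\ne\varnothing\,].\tag{2}$$

We may assume that x_j(z) > p(t−1) and that z ∈ U_k(t), with predecessor y ∈ F_k(t−1).

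First, k ≠ j−1. Otherwise (S3) forces y to be the link vertex and z to lie on the common ray, so z ∈ U_j(t).

Second, x_{j+1}(y) ≥ r(t−1). Otherwise x_{j+1}(z) = r(t−1), so z lies on the (j−1,j)-ray from the end of F_j(t−1) toward j−1. Then (S2) gives z ∈ U_j(t).

Thus x_j(y) ≤ M(t−1). The step from y to z can increase x_j only if t ≡ j and k = j+1. This proves (2), and (2) implies μ(t) ≤ μ(t−1).

At a blocked turn, take z ∈ Q_{j,j+1}(v′) ∩ H(t). Then z ∉ U_j(t) and x_j(z) ≥ p(t). By (1), x_{j+1}(z) > x_{j+1}(v′) ≥ r(t−1). Now (2) gives p(t) ≤ M(t−1), and hence M(t) ≤ M(t−1). So μ drops by at least one.

For an original front, take b = μ(1) = 0. For a front seeded at v at time σ, take b = μ(σ). This proves (a).

Suppose b ≥ 1. Choose z ∈ H(σ) with x_j(z) = x_j(v) + b and x_{j+1}(z) ≥ x_{j+1}(v). Since z ∉ K_j(v), we have x_{j−1}(z) < x_{j−1}(v). Hence z ∈ K_{j+1}(v). By Lemma 1(a), the parent cannot be j+1. This proves (b).

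Clearly δ_j(v) ≥ x_j(z) − x_j(v) = b. Since v ≢ j, identity (1) gives

$$x_{j+1}(z)-x_{j+1}(v)\ge b+[\,z\not\equiv j\,].$$

If z ≢ j, this yields δ_{j+1}(v) ≥ b+1. If z ≡ j, then z ∈ H(σ−1). As σ ≡ j+1, we get x_{j+1}(z) ≤ #{1 ≤ s ≤ σ : s ≡ j+1} − 1, and again δ_{j+1}(v) ≥ b+1. Now (D1) gives (c). ∎

## 6. Four fronts always survive

Suppose that τ < ∞. Choose a set T of exactly three directions with

$$\{j:G_j(\tau)\ne\varnothing\}\subset T\subset\{j:F_j(\tau-1)\ne\varnothing\}.$$

Let O = ℤ₆ ∖ T and Φ = Φ_O. For j ∈ T, "front j" now means the front present at time τ−1. Let σ_j ≤ τ−1 be its starting time.

Call a vertex of G(t) ∖ G_O(t) *private*, and let A(t) be the number of private vertices at time t. Then

$$\Phi(t)=Y(t)-A(t),\qquad \Phi(\tau)=-S(\tau)\le0 .\tag{3}$$

We will obtain incompatible lower and upper bounds on A. A *guard pair* is a pair (j,d) of neighbouring directions with j ∈ T and d ∈ O.

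**Lemma 5.** Let (j,d) and (j′,d′) be guard pairs. Assume that d and d′ are distinct and not neighbours, and that j and j′ are not neighbours (they may be equal). Put f = b(j,d) + b(j′,d′), and let max(1, σ_j, σ_{j′}) ≤ σ ≤ τ.

- (i) If d ≡ d′ ≡ σ, then A(σ) + f ≥ σ+1.
- (ii) If d ≢ d′, then A(σ) + f ≥ σ.

*Proof.* Let e be the third element of O. A *round for d* is a pair of turns (t,t+1) with t ≢ d and σ < t < τ. Front j advances at turn t and survives it. Let v be its end toward d at time t−1, and put v′ = v+m_j.

Unless front j is blocked toward d at turn t, one of the following holds. Assign to the round the credit given by the first case that applies.

1. F_d(t−1) ≠ ∅. This front spreads at turn t.
2. v′ ∈ P_t. Since front j survives, v is not also its other end. By (S2), v′ ∉ U_O(t), so v′ is a credit.
3. v′+m_d ∈ P_{t+1}. Then j does not seed d. By (S2) and Lemma 1(c), this vertex is outside U_O(t+1), so it is a credit.
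4. Direction d is seeded at time t by a parent in T. This is a credit at turn t+1.
5. Direction d is seeded at time t by e. Front e spreads at turn t+1.

Do the same for d′. The vertices assigned in cases 2 and 3 are all distinct. If j ≠ j′, this follows from (S1) and (S2). If j = j′, vertices assigned at the same turn are opposite ends of a set with at least two elements.

Hence a credit can be assigned twice only if case 5 applies to both d and d′ in the same round. This requires G_d(t−1) = G_{d′}(t−1) = ∅.

*Proof of (ii).* Every t with σ < t < τ starts exactly one round, and no credit is assigned twice. So turns σ+1, …, τ contain at least τ−σ−1−f credits. Lemma 2 and (3) give Φ(σ) ≤ f+1. Now apply Lemma 3.

*Proof of (i).* For s ≡ σ, put

$$\chi(s)=[\,s<\tau\text{ and }G_d(s)=G_{d'}(s)=\varnothing\,],\qquad \Psi(s)=\Phi(s)-\chi(s).$$

Suppose σ ≤ s ≤ τ−2, and let β be the number of our two guard pairs that are blocked at turn s+1. The round (s+1,s+2) contains at least 2−β−χ(s) credits.

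If χ(s+2) = 1, it contains at least 3−β credits. To see this, note first that cases 4 and 5 did not occur, because seeds survive their next turn. Also G_e(s+2) ≠ ∅, because s+2 < τ. If e ≢ d, front e spread at turn s+2. If e ≡ d, then either it spread at turn s+1 or it was seeded at time s+1 by a parent in T. Each possibility gives an unassigned credit.

In all cases, Lemma 2 gives Ψ(s+2) ≥ Ψ(s) − β.

Let s be the last time with s ≤ τ and s ≡ σ. If s = τ, then Ψ(s) = Φ(τ). If s = τ−1, then turn τ has at least 1−χ(s) credits, so Ψ(s) ≤ Φ(τ). Therefore Ψ(σ) ≤ f.

Finally, χ(σ) = 1 implies g(σ+1) ≤ 1. Lemma 3 thus gives Y(σ) − χ(σ) ≥ σ+1, and (i) follows from (3). ∎

We need two facts about private vertices.

**(P1)** A(1) ≤ 1 and A(2) ≤ 2.

Indeed, by (D2), a vertex m_j is private only if T = {j−1, j, j+1}. Every vertex of G(2) has the form m_j+m_{j+1}, and it is private only if j, j+1 ∈ T.

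**(P2)** Let (k,d) be a guard pair, let l be the other neighbour of k, and let max(1,σ_k) ≤ σ < τ. Then δ_d is injective on F_k(σ) ∪ F_l(σ), and δ_d ≥ b(k,d)+1 on the private vertices of this set. If b(k,d) ≥ 1, the inequality holds on the whole set.

Injectivity is (S3). The inequality follows from (D2) if b(k,d) = 0, and from Lemma 4(c) and (S3) otherwise.

Up to rotation and reflection of ℤ₆, the set T is {1,2,3}, {0,2,4} or {2,4,5}. We rename the directions accordingly. The notation t ≡ j continues to mean that m_j is available at turn t. Recall that σ_j ≢ j for a seeded front.

### Case I: T = {1,2,3}

Use the guard pairs (1,0) and (3,4), and put b₁ = b(1,0), b₃ = b(3,4).

If fronts 1 and 3 are both original, then f = 0. Choose σ ∈ {1,2} with the parity required in Lemma 5(i). That lemma contradicts (P1).

Otherwise, by symmetry, assume that front 3 is seeded and σ := σ₃ ≥ σ₁. Since G₃(σ) = ∅, all private vertices at time σ lie in F₁(σ) ∪ F₂(σ).

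On this set, δ₃ ≥ b₃. Indeed, if b₃ ≥ 1, then the parent of front 3 is 2. Its seed v maximizes x₃ on the set by (S3), and δ₃(v) ≥ b₃ by Lemma 4.

By (P2) and (D1), the private vertices have distinct values of δ₀ in the interval [b₁+1, σ−b₃]. Moreover, b₁+b₃ ≤ σ. If one of the two vanishes, this follows from Lemma 4(c). If neither does, δ₀(v) lies in the interval.

Hence A(σ)+b₁+b₃ ≤ σ, contradicting Lemma 5(i).

### Case II: T = {0,2,4}

Each front in T has a neighbour toward which its bound b is zero. The three chosen neighbours cannot all coincide. We therefore have two guard pairs as in Lemma 5(i), with f = 0.

If all three fronts are original, (P1) gives a contradiction as before.

Otherwise let σ = max(σ₀,σ₂,σ₄). A front seeded at time σ has G_j(σ) = ∅. By (D3), any other seeded front in T has at most σ/2 private vertices, and an original one has at most ⌈σ/2⌉−1. Thus A(σ) ≤ σ, contradicting Lemma 5(i).

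### Case III: T = {2,4,5}

If front 2 is original, use the pairs (2,1) and (2,3). Then f = 0, and Lemma 5(i) contradicts (P1).

So assume that front 2 is seeded. Define (k,l,d) as follows:

- if its parent is 1, put (k,l,d) = (4,5,3);
- if its parent is 3, put (k,l,d) = (5,4,0).

Let b = b(k,d). Apply Lemma 5 to (k,d) and to the pair formed by 2 and the direction of its parent. For max(σ₂,σ_k) ≤ σ ≤ τ, it gives

$$A(\sigma)+b\ \ge\ \begin{cases}\sigma+1,&k=4\text{ and }\sigma\equiv\sigma_2,\\ \sigma,&k=5.\end{cases}\tag{4}$$

There are three possibilities for the starting times.

**(a) σ_k ≤ σ₂.** Take σ = σ₂. Since G₂(σ) = ∅, the private vertices lie in F_k(σ) ∪ F_l(σ). As d+3 ∈ O, they have δ_{d+3} ≥ 1 by (D2). By (P2), they have distinct values of δ_d in [b+1, σ−1]. Also b ≤ σ−1. Therefore A(σ)+b ≤ σ−1, contradicting (4).

**(b) σ_l ≤ σ₂ < σ_k.** Take σ = σ_k and n = ⌊(σ−σ₂)/2⌋. We have G_k(σ) = ∅. By (D3), front 2 has at most n private vertices at time σ.

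Every y ∈ F_l(σ₂) has δ_{k+3}(y) ≥ 1. For k = 5, this follows from (D2) and G₂(σ₂) = ∅. For k = 4, the equality δ₁(y) = 0 would put y in both F₁(σ₂) and F₅(σ₂). Their cones would then share y+m₀, contrary to Lemma 1(b).

Thus δ_k ≤ σ₂−1 on F_l(σ₂). Along front l, the delay δ_k can increase only at turns t ≡ k. There are n such turns in (σ₂,σ]. So δ_k ≤ σ₂−1+n on F_l(σ).

Also δ_k ≥ b on F_l(σ). Indeed, if b ≥ 1, the seed of front k is the vertex of F_l(σ) with the least δ_k, and Lemma 4(c) applies.

Since δ_k is injective on the nonempty set F_l(σ), we get |F_l(σ)|+b ≤ σ₂+n. Hence

$$A(\sigma)+b\le\sigma_2+2n=\begin{cases}\sigma,&k=4,\\ \sigma-1,&k=5,\end{cases}$$

because σ−σ₂ is even for k = 4 and odd for k = 5. This contradicts (4).

**(c) σ₄ > σ₂ and σ₅ > σ₂.** Let σ be the least time with σ ≥ max(σ₄,σ₅) and σ ≡ σ₂. Then σ ≤ τ. By (D3), at time σ:

- front 2 has at most (σ−σ₂)/2 private vertices;
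- the older of fronts 4 and 5 has at most 1+⌊(σ−σ₂−1)/2⌋ = (σ−σ₂)/2 vertices;
- the younger has at most one vertex.

So A(σ) ≤ σ−σ₂+1. For the guard pairs (2,1) and (2,3), Lemma 4 gives f ≤ σ₂−1. Therefore A(σ)+f ≤ σ, contradicting Lemma 5(i).

All cases are impossible. Hence **τ = ∞**.

## 7. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By Lemma 3 and S(t) ≥ 0, we have |G(t)| ≥ t+1 for every t ≥ 1. The sets {o}, G(1), …, G(t) are disjoint subsets of B_t. Summing gives the lower bound.

For equality, consider the wedge {a ≤ 0, c ≥ 0}, as in the two-ray strategy of [9]. It has t+1 vertices at distance t from o. Its outside neighbours are (1,−k,k), at distance 2k+1, and (−k,k+1,−1), at distance 2k+2, for k ≥ 0. Protecting the one at distance t in turn t confines the fire to the wedge.

The surviving rate is the supremum, over strategies, of the lower limiting proportion of saved vertices in balls about o. The ball of radius t contains B_t and has 1+3t(t+1)/2 vertices. So the rate is 2/3. ∎

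*Proof of Theorem 2.* We use a correspondence between the two grids noted in [9]. The vertices of parity 0, joined when they are at distance 2, form the triangular grid.

Given a play on that grid, make its n-th protection move at turn 2n on the hexagonal grid, and protect nothing at odd turns. Then |P_t| ≤ t. By induction, the burning vertices of parity 0 at time 2n are exactly those burning at time n in the triangular game. They include the disjoint sets {o}, G(2), …, G(2n), of total size at least 1+3+⋯+(2n+1) = (n+1)². ∎

## 8. The continuous problem

We use the formulation in [2, 3]. The initial fire is a nonempty bounded open set R₀ ⊂ ℝ². A strategy is an increasing family of rectifiable sets γ(t) with ℋ¹(γ(t)) ≤ λt. A point is burned at time t if it is the endpoint x(t) of a 1-Lipschitz path with x(0) ∈ R₀ and x(s) ∉ γ(s) for all s ≤ t. The fire is *blocked* if the burned points form a bounded set.

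**Lemma 6.** In a triangular lattice with edge length ε, the edges met by a curve of length L can be covered by at most 1 + 2L/(√3 ε) vertices.

*Proof.* It suffices to show that the edges met by a curve of length less than √3 ε/2 have a common endpoint.

Disjoint lattice edges are at distance at least √3 ε/2. So the edges met by the curve intersect pairwise. They therefore have a common endpoint or are the three sides of a triangle.

In the second case, reflect the last part of the curve in the side that it meets second. This gives a curve of the same length joining opposite sides of a lattice rhombus. Those sides are at distance √3 ε/2, a contradiction. ∎

*Proof of Theorem 3.* Suppose that λ ≤ √3 and that R₀ and all burned points lie in a disc of radius R. Choose h > 0 so that R₀ contains a disc of radius 4h. Fix an integer m ≥ 1, and put η = h/(20m). Define

$$Z_1=\gamma(h),\qquad Z_i=\gamma(ih)\setminus\gamma((i-1)h)\quad(2\le i\le m).$$

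A rectifiable set is covered, up to a null set, by countably many C¹ arcs [5, 3.2.29]. Measurable subsets of an arc can be approximated by finite unions of subarcs. Hence each Z_i is covered by finitely many arcs of total length less than ℋ¹(Z_i)+η, together with a remainder of measure less than η. Let N be the total number of these arcs. Choose an integer n ≥ max(N,1), and set ε = h/n.

Cover the remainders by countably many discs with radii less than ε and sum of radii less than mη. For a uniformly random translate of the triangular lattice with edge length ε, the expected number of edges meeting a disc of radius r < ε is

$$\frac{3(2r\varepsilon+\pi r^2)}{(\sqrt3/2)\,\varepsilon^2}\le\frac{18r}{\varepsilon}.$$

Fix a translate in which at most 18mη/ε edges meet the remainders.

By Lemma 6 there are increasing vertex sets C_i such that C_i contains an endpoint of every edge meeting γ(ih), and

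$$|C_i|\le \frac{2(\sqrt3\,ih+m\eta)}{\sqrt3\,\varepsilon}+N+\frac{18m\eta}{\varepsilon}\le 2(i+1)n .$$

Play the triangular game on this lattice, starting within distance ε of the centre of the disc in R₀. At turn (i+1)n, protect all non-burning vertices of C_i. This respects the budget in Theorem 2. So at least (m+2)²n² vertices burn by turn (m+2)n.

The vertices burning by turn 2n lie in R₀. A vertex that first burns at turn t has a neighbour that first burned at turn t−1. If (i+1)n < t ≤ (i+2)n, neither vertex belongs to C_i, so their edge avoids γ(ih). Traverse this edge during the time interval

$$[(t-1-2n)\varepsilon,\ (t-2n)\varepsilon]\subset[0,ih].$$

Concatenating such edges shows that every vertex burning by turn (m+2)n lies in R₀ or is burned in the continuous problem.

All these vertices therefore lie in the disc of radius R. Comparing the areas of their Voronoi cells gives

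$$\frac{\sqrt3}{2}(m+2)^2h^2\le\pi(R+h)^2 .$$

This fails for large m. ∎
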